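\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\bf\Large On all homologies of groups and of quandles\\[4pt]
via an integral extension of the Inoue--Kabaya map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
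\end{center}

\begin{abstract}\noindent
For the extended quandle of a connected quandle of type $t$, Nosaka showed that the Inoue--Kabaya chain map identifies the third quandle homology with a third group homology, up to $t$-torsion. We show that this map comes from the linear term of an explicit chain homotopy equivalence between the quandle complex and a cobar construction on group chains. The equivalence holds in all degrees, over the integers, and with no finiteness assumption. A second formula gives such an equivalence for every quandle, connected or not. In particular, the $n$-th homology of the extended quandle of $X$ is the $(n-1)$-st homology of the loop space of $B\As(X)\cup e^2$. We deduce the sharp range of degrees in which the linear term alone is an isomorphism.
\end{abstract}

\section{Introduction}

Quandle homology \cite{CJKLS} is a normalization of the homology of the rack space \cite{FRS}, and its cocycles give invariants of links. Since cocycles of groups are much better understood, one looks for explicit chain maps from the quandle complex to complexes of groups. Inoue and Kabaya \cite{IK} found such a map; see also \cite{Kab,In}. Consider the quandle $(G,\rho)$ on a group $G$ with an automorphism $\rho$, given by $g\lhd h=\rho(gh^{-1})h$. For this quandle Nosaka \cite{No1} turned their map into a chain map $\Phi_n$ to the $\rho$-coinvariants $C_n^{\gr}(G)_{\Z}$. His main theorem \cite[Theorem 2.11]{No1} concerns the extended quandle $\X=(\Ker\epsilon,\rho)$ of a connected quandle $X$ of finite type $t$. It says that, if $H_3^{\gr}(\As(X))$ is finitely generated, then
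\begin{equation}\label{old}
(\Phi_3)_*:H_3^Q(\X)\lra H_3^{\gr}(\Ker\epsilon)_{\Z}\quad\text{is an isomorphism up to $t$-torsion.}
\end{equation}
He also observed that the two homologies have very different sizes in high degrees.

Several other results compare the two homologies. Degree two was settled by Eisermann \cite{Eis}. Recently Nosaka \cite{No3} described the rack space of a connected quandle as a homotopy fibre over a double mapping cylinder. This is an integral model for \emph{rack} homology, and he extracts quandle homology from it at the primes which do not divide the order of a stabilizer. In \cite{No4} he realizes the Inoue--Kabaya map topologically. He proves that, after inverting the order of a finite stabilizer, it is an isomorphism in the first possibly nonzero degree. In \cite{No5} he determines the integral third homology of Alexander quandles, with explicit cocycles. A spectral sequence of Ishikawa has also been applied to dihedral and Alexander quandles; see the accounts in \cite{No3,No5}.

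This paper removes from \eqref{old} the restrictions on the degree, on the torsion and on the quandle. That cannot be done with the same target, even in degree three (Example \ref{exA5}). What is missing from $\Phi_n$ is a family of higher terms. The Inoue--Kabaya formula makes one of two choices in each gap of a tuple $(g_1,\dots,g_n)$. We allow a third choice, which is to cut the tuple at the gap. The resulting sum $\Psi$ of $3^{n-1}$ terms takes values in a free algebra on group chains, and \emph{it is a chain homotopy equivalence over $\Z$ for every $(G,\rho)$} (Theorem \ref{main1}). So every quandle cocycle of $(G,\rho)$, of any degree and with any constant coefficients, is obtained up to coboundary from group cochains by one formula. For every connected quandle $X$ we get
\[
H_n^Q(\X;\Z)\cong H_{n-1}\bigl(\Omega(B\As(X)\cup e^2);\Z\bigr)\qquad(n\geq1),
\]
where the $2$-cell is attached along a generator $e_a$ (Theorem \ref{range}). This contains \eqref{old}, without finite generation, and gives an analogous isomorphism in degree four (Corollary \ref{ext}).

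We then treat an arbitrary quandle $X$. A second explicit formula gives a chain homotopy equivalence from $C^Q_{*+1}(X)$ to a complex made of chains of $\As(X)$ and of its stabilizers (Theorem \ref{main2}). Its linear term lifts the Inoue--Kabaya map to relative group homology. This lift is the edge map of a spectral sequence converging to the integral quandle homology (Theorem \ref{lin}).

The spaces we use are quandle counterparts of the cylinder of \cite{No3}. For Alexander quandles, the space obtained by attaching $2$-cells to a classifying space already occurs in \cite{No5}. Our proofs do not use the results of these two papers.

The statements are collected in \S\ref{s2}. We prove those on $(G,\rho)$ in \S\ref{s3}, and those on arbitrary quandles in \S\ref{s4}. The examples of \S\ref{s5} show that the ranges are sharp.

\vskip 0.5pc\noindent
{\bf Notation and convention.} Coefficients are integral unless indicated, and quandles are nonempty. The chain complex $C(T)$ of a simplicial set is normalized. Its Alexander--Whitney diagonal, like every diagonal or coaction, is written $\sigma\mapsto\sum\sigma'\otimes\sigma''$. The degree of $x$ is $|x|$, and $x^\rho$ means $\rho(x)$.

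\section{Results}\label{s2}

\subsection{Review of quandles and of the chain map $\Phi_n$}

A \emph{quandle} is a set $X$ with an operation $\lhd$ such that $x\lhd x=x$ and every map $\bullet\lhd y$ is an automorphism. The group $\As(X)=\langle e_x\mid e_{x\lhd y}=e_y^{-1}e_xe_y\rangle$ acts on $X$ by $xe_y=x\lhd y$, and $e_{x\gamma}=\gamma^{-1}e_x\gamma$. Hence an element acting trivially is central. We call $X$ \emph{connected} if the action is transitive. Its \emph{type} is the least $t>0$ such that all $e_y^t$ act trivially. Let $\epsilon:\As(X)\to\Z$ send each $e_x$ to $1$. For $X$ connected and $a\in X$, the \emph{extended quandle} is $\X=(\Ker\epsilon,\rho)$ with $\rho(g)=e_a^{-1}ge_a$. It is connected \cite{Eis}, \cite[Example 2.3]{No1}.

The group $C_n^Q(X)$ is $\Z[X^n]$ modulo the tuples with two equal neighbours. We put $\QQ_n(X)=C^Q_{n+1}(X)$ for $n\geq0$, with
\[
\partial(x_0,\dots,x_n)=\sum_{i=1}^n(-1)^i\bigl((x_0,\dots,\widehat{x_i},\dots,x_n)-(x_0\lhd x_i,\dots,x_{i-1}\lhd x_i,x_{i+1},\dots,x_n)\bigr).
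\]
This is the negative of the usual differential, so $H_n(\QQ(X))=H^Q_{n+1}(X)$.

For $X=(G,\rho)$ we replace $(x_1,\dots,x_n)$ by the coordinates $g_i=x_ix_{i+1}^{-1}$ for $i<n$, and $g_n=x_n$, as in \cite[Lemma 2.4]{No1}. A tuple is then zero when $g_i=1$ for some $i<n$, and
\begin{equation}\label{dQ}
\partial(g_1,\dots,g_n)=\sum_{i=1}^{n-1}(-1)^i\bigl((g_1,\dots,g_ig_{i+1},\dots,g_n)-(g_1^\rho,\dots,g_{i-1}^\rho,g_i^\rho g_{i+1},g_{i+2},\dots,g_n)\bigr).
\end{equation}
For $\mathbf g=(g_1,\dots,g_n)$ and $I\subset\{1,\dots,n-1\}$, put $k_j=\#\{i\in I\mid i\geq j\}$ and
\[
\mathbf g^I=(\rho^{k_1}g_1,\dots,\rho^{k_n}g_n),\qquad \psi_n(\mathbf g)=\sum_I(-1)^{|I|}\mathbf g^I\in C_n^{\gr}(G).
\]
This is the Inoue--Kabaya formula in these coordinates. When $\rho$ has order $t$, Nosaka's map $\Phi_n$ is $t\psi_n$ followed by the projection to the coinvariants $C^{\gr}_n(G)_\Z$; see \cite[(6) and Definition 2.9]{No1}. He also uses $\Phi_{n-1}\circ\mathcal P$, where $\mathcal P$ deletes $g_n$.

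\subsection{Review of cylinders and cobar constructions}\label{cyl}

Given simplicial maps $f_0,f_1:T\to Z$, glue $\Delta^1\times T$ to $Z$ along $f_0$ and $f_1$. The cellular complex $\widehat C$ of the result consists of $C(Z)$ and of a prism $\overline\sigma$, of degree $|\sigma|+1$, for each nondegenerate simplex $\sigma$ of $T$. It is a dg coalgebra, with
\begin{equation}\label{prism}
\partial\overline\sigma=f_0\sigma-f_1\sigma-\overline{\partial\sigma},\qquad
\Delta\overline\sigma=\sum\bigl((-1)^{|\sigma'|}f_0\sigma'\otimes\overline{\sigma''}+\overline{\sigma'}\otimes f_1\sigma''\bigr).
\end{equation}
The vertices of $Z$ and the prisms over the vertices of $T$ form a graph. Collapse this graph to a point. We call the quotient $Y$ the \emph{reduced cylinder} of $(f_0,f_1)$. Its cellular complex $C$ is a quotient coalgebra of $\widehat C$, with $C_0=\Z$. Put $\overline C=C/C_0$.

The \emph{cobar construction} $\Omega C$ \cite{Ad} is the tensor algebra on elements $\tau(c)$ of degree $|c|-1$, linear in $c\in\overline C$. We set $\tau(C_0)=0$ and
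\begin{equation}\label{cobar}
\partial\tau(c)=-\tau(\partial c)-\sum(-1)^{|c'|}\tau(c')\tau(c'').
\end{equation}
Let $\mm$ be the ideal generated by the $\tau(c)$. Then $\mm/\mm^2$ is $\overline C$ shifted down by one. For a right dg $C$-comodule $W$ and a left dg $\Omega C$-module $M$, the \emph{twisted tensor product} $W\otimes_\tau M$ has the differential
\begin{equation}\label{tw}
\partial(w\otimes m)=\partial w\otimes m+(-1)^{|w|}w\otimes\partial m+\sum(-1)^{|w'|}w'\otimes\tau(w'')m .
\end{equation}
The complex $C\otimes_\tau\Omega C$ has the homology of a point \cite{Ad,HMS}.

\subsection{An extension of the Inoue--Kabaya map}

Let $Y_\rho$ be the reduced cylinder of $\mathrm{id},\rho:BG\to BG$, and let $\Omega_\rho$ be its cobar construction. Put $\Gamma=G\rtimes_\rho\Z$. The space $Y_\rho$ is the mapping torus, which is a $K(\Gamma,1)$, with the circle $B\Z$ collapsed. This circle is a retract, so $H_n(Y_\rho)=H_n^{\gr}(\Gamma)$ for $n\geq2$.

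For $c=(g_1,\dots,g_m)$, put
\[
[c]=1-\tau(c)\ \ (m=1),\qquad [c]=(-1)^m\tau(c)\ \ (m\geq2),\qquad \an c=-\tau(\overline c).
\]
Then $\Omega_\rho$ is the free ring on the \emph{square letters} $[c]$, of degree $m-1$, and the \emph{angle letters} $\an c$, of degree $m$, with all $g_i\neq1$. We have $[1]=1$, and every other letter having an entry $1$ is zero. Let $d_ic$ be $c$ with $g_i$ and $g_{i+1}$ multiplied together. Let $c_{\leq i}$ and $c_{>i}$ be the two pieces of $c$ cut after $g_i$. For all tuples $c$, formulas \eqref{prism} and \eqref{cobar} become
\begin{align}
\partial[c]&=\sum_{i=1}^{m-1}(-1)^i\bigl([d_ic]-[c_{\leq i}][c_{>i}]\bigr),\label{d1}\\
\partial\an c&=(-1)^m([c]-[c^\rho])+\sum_{i=1}^{m-1}\Bigl((-1)^i\bigl(\an{d_ic}-[c_{\leq i}]\an{c_{>i}}\bigr)+(-1)^m\an{c_{\leq i}}[c_{>i}^\rho]\Bigr).\label{d2}
\end{align}

\begin{defn}
For $c\in G^n$ and $J\subset\{1,\dots,n-1\}$, cut $c$ after the $j$-th entry for each $j\in J$. If the pieces are $c_1,\dots,c_r$, put $w_J(c)=\an{c_1}\cdots\an{c_{r-1}}[c_r]$. Define
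\[
\Psi(\mathbf g)=\sum_{I,J\subset\{1,\dots,n-1\},\ I\cap J=\emptyset}(-1)^{|I|}\,w_J(\mathbf g^I)\ \in(\Omega_\rho)_{n-1}.
\]
\end{defn}

For instance, $\Psi(g)=[g]$ and $\Psi(g,h)=[g,h]-[g^\rho,h]+\an g[h]$.

\begin{thm}\label{main1}
For every group $G$ and every automorphism $\rho$, the map $\Psi:\QQ(G,\rho)\to\Omega_\rho$ is a chain homotopy equivalence over $\Z$.
\end{thm}

Let $n\geq 2$. Only $J=\emptyset$ and $J=\{n-1\}$ contribute modulo $\mm^2$, so
\begin{equation}\label{linear}
\Psi(\mathbf g)\equiv[\psi_n(\mathbf g)]+\an{\psi_{n-1}(\mathcal P\mathbf g)}\pmod{\mm^2}.
\end{equation}
Thus the two chain maps of \cite{No1}, without the factor $t$, come from the two components of the linear term of $\Psi$. We write
\[
\Lambda_n:H_n^Q(G,\rho)\lra H_{n-1}(\mm/\mm^2)=H_n^{\gr}(\Gamma)
\]
for the map induced by \eqref{linear}.

\begin{thm}\label{range}
Assume that $X=(G,\rho)$ is connected.
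\begin{enumerate}
\item[(i)] The space $Y_\rho$ is simply connected, and $H_n^Q(X)\cong H_{n-1}(\Omega Y_\rho)$ for all $n\geq1$. These groups depend only on the abstract group $\Gamma$.
\item[(ii)] Take coefficients in a principal ideal domain. Let $r\geq2$ satisfy $H_i^{\gr}(\Gamma)=0$ for $2\leq i<r$. Then $\Lambda_n$ is an isomorphism for $2\leq n\leq2r-2$, and the sequence
\[
H^Q_{2r}(X)\xrightarrow{\Lambda}H^{\gr}_{2r}(\Gamma)\xrightarrow{\Delta}H^{\gr}_r(\Gamma)^{\otimes2}\lra H^Q_{2r-1}(X)\xrightarrow{\Lambda}H^{\gr}_{2r-1}(\Gamma)\lra0
\]
is exact. Here $\Delta$ is induced by the diagonal.
\end{enumerate}
\end{thm}

For Alexander quandles, a sequence of the form (ii) with $r=2$ is \cite[(1.2)]{No5}.

\begin{cor}\label{ext}
Let $X$ be any connected quandle, and put $G=\Ker\epsilon$. Over $\Z$ there is an exact sequence
\[
H_4^{\gr}(\As(X))\xrightarrow{\Delta}H_2^{\gr}(\As(X))^{\otimes2}\lra H_3^Q(\X)\xrightarrow{\Lambda_3}H_3^{\gr}(\As(X))\lra0 .
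\]
If $X$ has finite type $t$, then after inverting $t$ the maps
\[
\Phi_3:H_3^Q(\X)\to H_3^{\gr}(G)_\Z,\qquad(\Phi_4,\Phi_3\circ\mathcal P):H_4^Q(\X)\to H_4^{\gr}(G)_\Z\oplus H_3^{\gr}(G)_\Z
\]
are isomorphisms, and $(\Phi_5,\Phi_4\circ\mathcal P)$ is onto $H_5^{\gr}(G)_\Z\oplus H_4^{\gr}(G)_\Z$.
\end{cor}

Injectivity can fail in degree five, and surjectivity in degree six (Example \ref{exSL}).

\subsection{Arbitrary quandles}\label{arb}

Now let $X$ be any quandle. Put $\Gamma=\As(X)$ and $K=\Ker\epsilon$. Let $E\Gamma$ be the simplicial set of tuples $\sigma=(\gamma_0,\dots,\gamma_m)$, with the diagonal left action of $\Gamma$, and put $E=C(E\Gamma)$. Consider
\[
T=X\times_\Gamma E\Gamma,\qquad L=X\times_KEK .
\]
Their simplices are written $(x;\sigma)$, with $(x\gamma;\sigma)=(x;\gamma\sigma)$. Each has one component for every orbit of $X$. That component is a classifying space of the stabilizer in $\Gamma$, respectively in $K$. Let $p:T\to B\Gamma=\Gamma\backslash E\Gamma$ forget $x$, and define $q:T\to L$ by
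\[
q(x;\gamma_0,\dots,\gamma_m)=(x;e_x^{-\epsilon(\gamma_0)}\gamma_0,\dots,e_x^{-\epsilon(\gamma_m)}\gamma_m).
\]
It is well defined because $e_x\gamma=\gamma e_{x\gamma}$ and $xe_x=x$. Let $Y_X$ be the reduced cylinder of $p,q:T\to B\Gamma\sqcup L$. The collapsed graph is a tree, so $Y_X$ is the homotopy pushout of $B\Gamma\leftarrow T\to L$. Let $\Omega_X$ be its cobar construction, and put $N=C(L)\otimes_\tau\Omega_X$.

For $x\in X$, define
\begin{align*}
h_x&:E\to E,& h_x(\gamma_0,\dots,\gamma_m)&=\textstyle\sum_{i=0}^m(-1)^i(\gamma_0,\dots,\gamma_i,e_x\gamma_i,\dots,e_x\gamma_m),\\
U_x&:E\otimes\Omega_X\to E\otimes\Omega_X,& U_x(\sigma\otimes w)&=\textstyle\sigma\otimes w+\sum\sigma'\otimes\tau\bigl(\overline{(x;\sigma'')}\bigr)w,\\
q_x&:E\otimes\Omega_X\to N,& q_x(\sigma\otimes w)&=q(x;\sigma)\otimes w .
\end{align*}
Since $U_x-1$ lowers the dimension of $\sigma$, the map $U_x$ is inverted by a geometric series which is finite on each element. We write $h_x$ also for $h_x\otimes1$, and put $S_x=U_xh_xU_x^{-1}$.

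\begin{thm}\label{main2}
For every quandle $X$, the formula
\[
\Psi_X(x_0,\dots,x_n)=q_{x_0}U_{x_0}^{-1}S_{x_1}\cdots S_{x_n}\bigl((1)\otimes1\bigr)
\]
defines a chain homotopy equivalence $\Psi_X:\QQ(X)\to N$ over $\Z$. Consequently, for all $n\geq1$, the group $H_n^Q(X)$ is the $(n-1)$-st homology of the homotopy fibre of $L\to Y_X$.
\end{thm}

To describe the linear term, let $I_X$ be the kernel of the augmentation $\Z[X]\to\Z$. Put $H_n^{\gr}(\Gamma,X)=H_{n-1}(I_X\otimes_\Gamma E)$. For connected $X$, this is the homology of the pair $(B\Gamma,B\mathrm{Stab}(a))$. Fix $a\in X$, and define $\Lambda_X:\QQ(X)\to I_X\otimes_\Gamma E$ by
\[
\Lambda_X(x_0)=(a-x_0)\otimes(1),\qquad\Lambda_X(x_0,\dots,x_n)=(x_1-x_0)\otimes h_{x_1}\cdots h_{x_n}(1)\quad(n\geq1).
\]
Let $C^\Delta(X)$ be the normalized complex of the contractible simplicial set of tuples in $X$. Let $H^\Delta_*(X)$ be the homology of its $\Gamma$-coinvariants. This is the target of the original Inoue--Kabaya map $\varphi_{\rm IK}$.

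\begin{thm}\label{lin}
For every quandle $X$, the map $\Lambda_X$ is a chain map, and the following hold.
\begin{enumerate}
\item[(i)] For $n\geq2$, the composite of $\Lambda_X$ with the canonical map $H_n^{\gr}(\Gamma,X)\to H_n^\Delta(X)$ is $\pm(\varphi_{\rm IK})_*$.
\item[(ii)] There is a spectral sequence $E^2_{i,j}=H^{\gr}_i(\Gamma,X;H_j(\Omega Y_X))$, converging to $H^Q_{i+j}(X)$ for $i+j\geq2$. Its edge map is $\Lambda_X$.
\item[(iii)] If $X$ is connected, $\Lambda_X:H_n^Q(X)\to H_n^{\gr}(\Gamma,X)$ is bijective for $n=2,3$, and there is an exact sequence
\[
H_5^Q(X)\to H_5^{\gr}(\Gamma,X)\to H_2^Q(X)\otimes H_3(Y_X)\to H_4^Q(X)\to H_4^{\gr}(\Gamma,X)\to0 .
\]
\end{enumerate}
\end{thm}

\section{Proofs of Theorems \ref{main1} and \ref{range}}\label{s3}

\subsection{Proof of Theorem \ref{main1}}

The main tool is a twisted derivation, of the kind used in the Baues--Lemaire cylinder \cite{BL}. Let $\widetilde\Omega$ be the free ring on all letters $[c]$ and $\an c$, where entries $1$ are allowed and no relation is imposed. Give it the derivation $\partial$ defined by \eqref{d1} and \eqref{d2}, and let $\rho$ act on all entries. Define an additive map $D$ of degree one by
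\[
D[c]=\an c,\qquad D\an c=0,\qquad D(xy)=x\,Dy+(-1)^{|y|}(Dx)\,y^\rho .
\]
The same rules define $D$ on $\Omega_\rho$. The projection $\widetilde\Omega\to\Omega_\rho$ commutes with $\partial$, $\rho$ and $D$.

\begin{lem}\label{D}
$\partial Dx-D\partial x=(-1)^{|x|}(x^\rho-x)$.
\end{lem}
\begin{proof}
Since $D$ commutes with $\rho$, we have $D^2(xy)=xD^2y+(D^2x)\rho^2(y)$. Hence $D^2=0$. For $x=[c]$ the claim is \eqref{d2}. Applying $D$ to this case gives the claim for $x=\an c$. Finally, $\Theta=\partial D-D\partial$ satisfies $\Theta(xy)=(-1)^{|x|}x\,\Theta y+(-1)^{|y|}(\Theta x)y^\rho$, so the claim passes to products.
\end{proof}

\begin{lem}
$\Psi$ is a well-defined chain map.
\end{lem}
\begin{proof}
We first work in $\widetilde\Omega$, with all tuples. The words $w[c]$ which end in a square letter span a subgroup stable under $\partial$ and $\rho$. For $g\in G$, define two operators on it by
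\[
A_g(w[c])=w[c,g],\qquad B_g(w[c])=w[c\cdot g],
\]
where $c\cdot g$ is $c$ with its last entry multiplied on the right by $g$. Separating the last summand of \eqref{d1} gives
\[
\partial A_gx=A_g\partial x+(-1)^{|x|+1}(B_gx-x[g]).
\]
Put $T_gx=A_g(x-x^\rho)+(Dx)[g]$. By Lemma \ref{D}, the two terms $\pm(x-x^\rho)[g]$ in $\partial T_gx$ cancel. Thus
\begin{equation}\label{Tg}
\partial T_gx=T_g\partial x+(-1)^{|x|+1}B_g(x-x^\rho).
\end{equation}
Let $u\in G^{n-1}$ with $n\geq 2$. In the sum defining $\Psi(u,g)$, the index $n-1$ lies in $I$, in $J$, or in neither. This shows that $\Psi(u,g)=T_g\Psi(u)$. We also have $\Psi(u\cdot g)=B_g\Psi(u)$ and $\Psi(u^\rho)=\Psi(u)^\rho$. On the other hand, \eqref{dQ} reads
\[
\partial(u,g)=(\partial u,g)+(-1)^{n-1}(u\cdot g-u^\rho\cdot g).
\]
As $|\Psi(u)|=n-2$, comparison with \eqref{Tg} proves $\partial\Psi=\Psi\partial$ by induction on $n$.

Now project to $\Omega_\rho$. Suppose that $g_i=1$ for some $i<n$. In each $w_J(\mathbf g^I)$ this entry lies in an angle letter, or in a square letter of length at least two. Hence $\Psi(\mathbf g)=0$.
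\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F_r\subset\Omega_\rho$ be the subcomplex spanned by the words with at most $r$ angle letters. We compute the homology of $F_r/F_{r-1}$.

Filter $F_0$ by the total number $m$ of entries in a word. On the graded pieces only the cutting terms of \eqref{d1} remain. For a fixed sequence of $m\geq2$ entries, each of the $m-1$ gaps is cut or uncut. The corresponding summand is the $(m-1)$-st tensor power of the acyclic complex $\Z\xrightarrow{\cong}\Z$. Only $m=0,1$ survive. So $H_*(F_0)$ is concentrated in degree zero, with basis $[g]$, $g\in G$. Likewise $H_*(F_0/\Z)$ has basis $[g]$, $g\neq1$.

Let $V$ be $F_0/\Z$ with degrees raised by one and with the same differential. By Lemma \ref{D},
\[
V^{\otimes r}\otimes F_0\lra F_r/F_{r-1},\qquad v_1\otimes\dots\otimes v_r\otimes w\longmapsto(Dv_1)\cdots(Dv_r)\,w
\]
is a chain map. We claim that it is bijective. The source has the basis $w_1[c_1]\otimes\dots\otimes w_r[c_r]\otimes w$, and the target has the basis $w_1\an{c_1}\cdots w_r\an{c_r}w$. Here $w$ and the $w_i$ are words in square letters, possibly empty. The first element maps to the second, plus words in which the sum of the positions of the angle letters is smaller. The claim follows by induction on this sum.

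By the K\"unneth theorem, $H_*(F_r/F_{r-1})$ is therefore concentrated in degree $r$. It is free on the classes $\an{g_1}\cdots\an{g_r}[g_{r+1}]$ with $g_1,\dots,g_r\neq1$. The same tuples form a basis of $\QQ_r(G,\rho)$, and
\[
\Psi(g_1,\dots,g_{r+1})\equiv\an{g_1}\cdots\an{g_r}[g_{r+1}]\pmod{F_{r-1}} .
\]
By induction, $\Psi:\QQ_{\leq r}\to F_r$ is a quasi-isomorphism for each $r$. Passing to the union, so is $\Psi$. Both complexes are free and bounded below, so $\Psi$ is a chain homotopy equivalence.
\end{proof}

\subsection{Two lemmas on twisted tensor products}

Both lemmas are standard in nature. We include proofs because our coalgebras have cells of dimension one. Let $C$ and $Y$ be as in \S\ref{cyl}, and \emph{assume that $H_0(\Omega C)=\Z$}. Modules and comodules are non-negatively graded, and comodules are free as abelian groups.

\begin{lem}\label{ss}
There is a natural spectral sequence $E^2_{i,j}=H_i(W;H_j(M))\Rightarrow H_{i+j}(W\otimes_\tau M)$. In particular, $-\otimes_\tau M$ preserves quasi-isomorphisms. A module map $M\to M'$ is a quasi-isomorphism if $C\otimes_\tau M\to C\otimes_\tau M'$ is.
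\end{lem}
\begin{proof}
Filter by the degree in $W$. The twisting terms of \eqref{tw} which lower the filtration by one involve $\tau(c)$ with $|c|=1$. These elements are boundaries by assumption, so they act as zero on $H_*(M)$. This gives the $E^2$-term. For the last claim, apply the spectral sequence to the mapping cone. Its lowest nonzero homology group would survive in $E_{0,*}$.
\end{proof}

\begin{lem}\label{fib}
The space $Y$ is simply connected. For a simplicial subset $L\subset Z$, the complex $C(L)\otimes_\tau\Omega C$ is quasi-isomorphic to the chains on the homotopy fibre of $L\to Y$. In particular $H_*(\Omega C)\cong H_*(\Omega Y)$.
\end{lem}
\begin{proof}
Use the generators $1-\tau(c)$, where $c$ is an edge. Then $H_0(\Omega C)$ is the ring of the monoid presented by the edges and $2$-cells of $Y$. This monoid is trivial, hence so is $\pi_1(Y)$.

Let $\mathcal G$ be the Kan loop group of $Y$; it is connected. Szczarba \cite{Sz} (see also \cite{Fr}) constructed a twisting cochain $C(Y)\to C(\mathcal G)$ with the following property. For every simplicial map $L\to Y$, the twisted tensor product of $C(L)$ and $C(\mathcal G)$ is quasi-isomorphic to the chains on the pullback of the universal $\mathcal G$-bundle. That pullback is the homotopy fibre.

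The shuffle map $C\to C(Y)$ is a quasi-isomorphism of coalgebras \cite{EM}. So we obtain a dg ring map $\Omega C\to C(\mathcal G)$. The filtration of Lemma \ref{ss} compares $C\otimes_\tau C(\mathcal G)$ with Szczarba's complex for $L=Y$, and shows that it has the homology of a point. The same is true of $C\otimes_\tau\Omega C$. By Lemma \ref{ss}, the map $\Omega C\to C(\mathcal G)$ is a quasi-isomorphism, and it remains one after applying $C(L)\otimes_\tau-$.
\end{proof}

\subsection{Proofs of Theorem \ref{range} and Corollary \ref{ext}}

\begin{proof}[Proof of Theorem \ref{range}]
(i) Theorem \ref{main1} gives $H_0(\Omega_\rho)\cong H_1^Q(X)=\Z$. So Lemma \ref{fib} applies, and proves the first sentence. Suppose that another connected quandle $(G',\rho')$ has the same group $\Gamma$. Since $Y_{\rho'}$ is simply connected, $B\Gamma\to Y_{\rho'}$ extends over $B\Gamma\cup e^2\simeq Y_\rho$. The extension is a homology isomorphism, because the maps from $B\Gamma$ to both spaces are so in degrees $\geq2$. Hence it is a homotopy equivalence.

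(ii) This is a chain-level form of Whitehead's sequence for the homology suspension \cite{Wh}. Tensor all complexes with the coefficient ring; Lemma \ref{ss} remains valid. We have $H_i(\overline C)=0$ for $i<r$. The map $c\otimes w\mapsto\tau(c)w$ identifies $\overline C\otimes_\tau\mm^{k-1}$ with $\mm^k$, up to a shift by one and the sign of $\partial$. By Lemma \ref{ss} and induction on $k$,
\[
H_i(\mm^k)=0\qquad\text{for }i<k(r-1).
\]
As $2r-2<3(r-1)$, it follows that
\[
H_{2r-2}(\mm^2)\cong H_{2r-2}(\mm^2/\mm^3)\cong H_r^{\gr}(\Gamma)^{\otimes2}.
\]
Now take the long exact sequence of $\mm^2\to\mm\to\mm/\mm^2$. Theorem \ref{main1} identifies $H_{n-1}(\mm)$ with $H_n^Q(X)$ for $n\geq2$. By \eqref{cobar}, the connecting map on $H^{\gr}_{2r}(\Gamma)$ is $\pm\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
For $\X$ we have $\Gamma=\As(X)$. So the exact sequence is the case $r=2$ of Theorem \ref{range}.

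Let $X$ have type $t$. Then $H_2^{\gr}(\Gamma)\otimes\Z[1/t]=0$. This is known \cite{No2}, but we give an argument to show that no finiteness is needed. Take a central extension of $\Gamma$ by a $\Z[1/t]$-module $M$. Commutators with a lift of $e_a$ define a homomorphism $\chi:\mathrm{Stab}(a)\to M$. As $e_a^t$ is central, $t\chi$ extends to a homomorphism on $\Gamma$. It kills $e_a$, which generates $H_1^{\gr}(\Gamma)$, so $\chi=0$. The conjugates of the chosen lift therefore give well-defined lifts of all $e_x$, and these satisfy the relations of $\As(X)$. Thus $H^2_{\gr}(\Gamma;M)=0$ for every such $M$, as required.

Over $\Z[1/t]$ we may hence take $r=3$. So $\Lambda_3$ and $\Lambda_4$ are bijective, and $\Lambda_5$ is onto. By \eqref{d2}, the complex $\mm/\mm^2$ is a shifted mapping cone of $1-\rho$ on the reduced chains of $G$. These chains split into the coinvariants and a summand on which $1-\rho$ is invertible. Projection therefore gives
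\[
H_n^{\gr}(\Gamma)\cong H_n^{\gr}(G)_\Z\oplus H_{n-1}^{\gr}(G)_\Z\qquad(n\geq2).
\]
By \eqref{linear}, it carries $t\Lambda_n$ to $(\Phi_n,\Phi_{n-1}\circ\mathcal P)$. The case $n=2$ shows that $H_2^{\gr}(G)_\Z=0$, which removes the second summand for $n=3$.
\end{proof}

\section{Proofs of Theorems \ref{main2} and \ref{lin}}\label{s4}

We keep the notation of \S\ref{arb}, and write $\Omega=\Omega_X$. First, $H_0(\Omega)=\Z$. Indeed, consider the monoid presented by the edges and $2$-cells of $Y_X$. The edges of $B\Gamma$ multiply as in $\Gamma$. The prism over $(x;1,\gamma)$ identifies the edge $\gamma$ with $q(x;1,\gamma)$, and every edge of $L$ arises in this way. For $\gamma=e_x$ the latter edge is degenerate. So the monoid is trivial, and Lemmas \ref{ss} and \ref{fib} apply. Since $\widehat C\to C$ collapses a tree, $\widehat C\otimes_\tau\Omega$ has the homology of a point.

\subsection{A module over the quandle algebra}

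Let $R$ be the dg ring obtained from $\Z[\Gamma]$ by adjoining elements $s_x$ of degree one, for $x\in X$, with
\begin{equation}\label{R}
s_x\gamma=\gamma s_{x\gamma},\qquad s_x^2=0,\qquad\partial s_x=e_x-1 .
\end{equation}
It is the quandle quotient of the algebra used in \cite{Cla,CFLM}. As a graded ring it is a semidirect product of $\Z[\Gamma]$ and $\Z\langle s_x\rangle/(s_x^2)$. So it has the basis $\gamma s_{x_1}\cdots s_{x_n}$ with $x_i\neq x_{i+1}$.

The prism operators on $E$ satisfy
\begin{equation}\label{h}
\begin{gathered}
h_x\gamma=\gamma h_{x\gamma},\qquad h_x^2=0,\qquad\partial h_x+h_x\partial=e_x-1,\\
\Delta h_x\sigma=\sum\bigl(h_x\sigma'\otimes e_x\sigma''+(-1)^{|\sigma'|}\sigma'\otimes h_x\sigma''\bigr).
\end{gathered}
\end{equation}
For the second identity, note that $(\gamma_0,\dots,\gamma_i,e_x\gamma_i,\dots,e_x\gamma_k,e_x^2\gamma_k,\dots,e_x^2\gamma_m)$ occurs twice in $h_x^2\sigma$, with opposite signs. The others follow directly from the definition. Moreover, in $C(L)$ we have
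\begin{equation}\label{qh}
q(x;e_x\sigma)=q(x;\sigma),\qquad q(x;h_x\sigma)=0 .
\end{equation}

Put $\alpha(\sigma)=\tau(p(x;\sigma))$, which does not depend on $x$, and $\beta_x(\sigma)=\tau(q(x;\sigma))$. Using these in \eqref{tw} gives differentials $\partial_\alpha$ and $\partial_{\beta_x}$ on $E\otimes\Omega$. Put $P=(E\otimes\Omega,\partial_\alpha)$. It is a complex of free left $\Z[\Gamma]$-modules.

\begin{lem}\label{mod}
Letting $s_x$ act by $S_x$ makes $P$ a left dg $R$-module. The maps $V_x=q_xU_x^{-1}:P\to N$ are chain maps, with $V_x\gamma=V_{x\gamma}$ and $V_xS_x=0$.
\end{lem}
\begin{proof}
Put $u(\sigma)=1$ for a vertex $\sigma$, and $u(\sigma)=\tau(\overline{(x;\sigma)})$ otherwise. Then $U_x(\sigma\otimes w)=\sum\sigma'\otimes u(\sigma'')w$. Formulas \eqref{prism} and \eqref{cobar} give
\[
\partial u(\sigma)+\sum\alpha(\sigma')u(\sigma'')=u(\partial\sigma)+\sum(-1)^{|\sigma'|}u(\sigma')\beta_x(\sigma'').
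\]
By coassociativity, this implies $\partial_\alpha U_x=U_x\partial_{\beta_x}$. By \eqref{h} and \eqref{qh}, the operator $h_x$ anticommutes with the twisting term of $\partial_{\beta_x}$. Hence
\begin{equation}\label{hb}
\partial_{\beta_x}h_x+h_x\partial_{\beta_x}=e_x-1 .
\end{equation}
We also have $U_x\gamma=\gamma U_{x\gamma}$; in particular $U_x$ commutes with $e_x$. Conjugating by $U_x$ now shows that the $S_x$ satisfy \eqref{R}. Finally, $q_x$ is a chain map for $\partial_{\beta_x}$, with $q_x\gamma=q_{x\gamma}$ and $q_xh_x=0$.
\end{proof}

Let $j:R\to P$ be the module map sending $1$ to $(1)\otimes1$. For a left dg $R$-module $M$, put
\[
M_X=\Z[X]\otimes_KM,\qquad M_\Gamma=\Z\otimes_\Gamma M .
\]
There are chain maps
\begin{align*}
\mu&:R_X\to\QQ(X),& x\otimes\gamma s_{x_1}\cdots s_{x_n}&\mapsto(x\gamma,x_1,\dots,x_n),\\
V&:P_X\to N,& x\otimes\xi&\mapsto V_x\xi .
\end{align*}
By Lemma \ref{mod}, the formula for $\Psi_X$ vanishes on degenerate tuples, and
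\begin{equation}\label{square}
\Psi_X\circ\mu=V\circ j_X .
\end{equation}
Since $\mu$ is onto, $\Psi_X$ is a chain map. We shall show that the other three maps in \eqref{square} are quasi-isomorphisms.

\subsection{A key lemma and the proof of Theorem \ref{main2}}

Put $\widetilde T=X\times_KE\Gamma$. The projection $\pr:\widetilde T\to T$ is an infinite cyclic covering. Its deck group is generated by $e(x;\sigma)=(x;e_x\sigma)$. Form
\[
N_T=C(T)\otimes_\tau\Omega,\qquad\widetilde N=C(\widetilde T)\otimes_\tau\Omega,
\]
using the maps $q$ and $q\circ\pr$ to $L$. The $U_x$ assemble to an isomorphism of complexes $U:\widetilde N\to P_X$. After forgetting $x$, they also give a chain map $\overline U:N_T\to P_\Gamma=C(B\Gamma)\otimes_\tau\Omega$.

\begin{lem}\label{muV}
The maps $\mu$ and $V$ are quasi-isomorphisms.
\end{lem}
\begin{proof}
The complex $R_X$ has the basis $x_0\otimes e_{x_0}^ks_{x_1}\cdots s_{x_n}$, where $k\in\Z$ and $x_i\neq x_{i+1}$ for $i\geq1$. Give this element the weight $n-1$ if $n\geq1$ and $x_0=x_1$, and the weight $n$ otherwise. The differential does not increase the weight. The graded piece of weight $n$ is a sum over the nondegenerate tuples $(x_0,\dots,x_n)$. With $w=s_{x_1}\cdots s_{x_n}$, the summand is
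\[
x_0\otimes\Z[e_{x_0}^{\pm1}]\,s_{x_0}w\xrightarrow{\ e_{x_0}-1\ }x_0\otimes\Z[e_{x_0}^{\pm1}]\,w .
\]
Its homology is $\Z$, and $\mu$ sends the generator to $(x_0,\dots,x_n)$. Filtering $\QQ(X)$ by degree proves the claim for $\mu$.

The composite $VU$ is $(q\circ\pr)\otimes1$. The map $q\circ\pr$ is left inverse to the inclusion $L\subset\widetilde T$. This inclusion is a homotopy equivalence, since $EK$ and $E\Gamma$ are contractible free $K$-complexes. Now apply Lemma \ref{ss}.
\end{proof}

For a left dg $R$-module $M$, define $s:M_X\to M_\Gamma$ by $s(x\otimes m)=1\otimes s_xm$. By \eqref{R}, it is well defined, has degree one, and anticommutes with $\partial$. It is natural in $M$.

\begin{lem}\label{key}
For $M=R$ and for $M=P$, the map $s_*:H_n(M_X)\to H_{n+1}(M_\Gamma)$ is bijective for all $n\geq0$. Moreover, $j_\Gamma$ is an isomorphism on $H_0$.
\end{lem}
\begin{proof}
Up to the sign of $\partial$, the complex $R_\Gamma$ is $C_*^Q(X)$, with $C_0^Q(X)=\Z$ and $\partial_1=0$. Under this identification $s$ is $\mu$. So Lemma \ref{muV} settles the case $M=R$. By Lemma \ref{ss}, $H_0(P_\Gamma)=\Z$ is generated by $(1)\otimes1$, which gives the last claim.

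Let $M=P$. Define $k:N_T\to\widehat C\otimes_\tau\Omega$ by $k(\sigma\otimes w)=\overline\sigma\otimes w$. Substituting \eqref{prism} into \eqref{tw} gives $\partial k+k\partial=\overline U-q$, where $q$ stands for $q\otimes 1$. So $\widehat C\otimes_\tau\Omega$ is the mapping cone of
\[
(\overline U,-q):N_T\lra P_\Gamma\oplus N .
\]
This cone has the homology of a point. Hence, for $n\geq0$, the map $\overline U_*$ restricts to an isomorphism
\begin{equation}\label{iso1}
\Ker\bigl(q_*:H_{n+1}(N_T)\to H_{n+1}(N)\bigr)\cong H_{n+1}(P_\Gamma).
\end{equation}

Next consider the exact sequence
\[
0\lra\widetilde N\xrightarrow{e-1}\widetilde N\xrightarrow{\ \pr\ }N_T\lra0 .
\]
The $h_x$ assemble to an operator $h$ on $\widetilde N$, and $\partial h+h\partial=e-1$ by \eqref{hb}. So $e-1$ is zero on homology, and $(\pr\circ h)_*$ is a section of the connecting map. Therefore
\[
(\pr_*,(\pr\circ h)_*):H_{n+1}(\widetilde N)\oplus H_n(\widetilde N)\lra H_{n+1}(N_T)
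\]
is bijective. The map $q_*$ is bijective on the first summand by Lemma \ref{muV}, and zero on the second by \eqref{qh}. Thus $(\pr\circ h)_*$ maps $H_n(\widetilde N)$ isomorphically onto the kernel in \eqref{iso1}. Finally $S_xU_x=U_xh_x$ gives $s\circ U=\overline U\circ\pr\circ h$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M$ be the mapping cone of $j$. It is a non-negatively graded dg $R$-module, free over $\Z[\Gamma]$. Since $\partial s_x=e_x-1$, the group $\Gamma$ acts trivially on $H_*(M)$. Suppose that $M$ is not acyclic, and let $H_m(M)$ be its lowest nonzero homology group. By freeness,
\[
H_i(M_X)=0\quad(i<m),\qquad H_m(M_\Gamma)=H_m(M)\neq0 .
\]
The first equality says that $j_X$ is bijective on homology in degrees $\leq m-2$, and onto in degree $m-1$. By Lemma \ref{key}, $j_\Gamma$ is then bijective on homology in degrees $\leq m-1$, and onto in degree $m$. So $H_m(M_\Gamma)=0$, a contradiction.

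Hence $j$ is a chain homotopy equivalence over $\Z[\Gamma]$, and $j_X$ is a quasi-isomorphism. By \eqref{square} and Lemma \ref{muV}, so is $\Psi_X$. Both of its complexes are free and bounded below, so it is a chain homotopy equivalence. The last statement of the theorem follows from Lemma \ref{fib}.
\end{proof}

\begin{rem}
The proof also covers local coefficients. For a right $\Gamma$-module $A$, the complex $A\otimes_\Gamma R$ is the quandle complex with coefficients in $A$. The map $1\otimes j$ is an explicit chain homotopy equivalence from it to $C_*^{\gr}(\Gamma;A)\otimes_\tau\Omega_X$.
\end{rem}

\subsection{Proof of Theorem \ref{lin}}

Expand $\partial\Lambda_X(x_0,\dots,x_n)$ by \eqref{h}. The factor $h_{x_1}$ contributes $(x_0-x_0\lhd x_1)\otimes h_{x_2}\cdots h_{x_n}(1)$. This is $\Lambda_X$ of the summand $i=1$ of $\partial(x_0,\dots,x_n)$. For $i\geq2$, moving $e_{x_i}$ to the left shows that $h_{x_i}$ contributes $\Lambda_X$ of the $i$-th summand. So $\Lambda_X$ is a chain map. It kills degenerate tuples because $h_x^2=0$ and because of the factor $x_1-x_0$.

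(i) With the diagonal action, $I_X\otimes E$ is a free resolution of $I_X$. The complex $C^\Delta_{\geq1}(X)$ is also a resolution of $I_X$. The canonical map is induced by an equivariant comparison map $\kappa$ between them. For $\sigma$ beginning with $1$, define $\kappa(v\otimes\sigma)$ recursively as the cone with apex $a$ on $\kappa\partial(v\otimes\sigma)$; in degree zero take the cone on $v$. Then $\kappa$ is natural in the pointed quandle $(X,a)$, and $\kappa\Lambda_X(x)=-(a,x)$.

The map $\varphi_{\rm IK}$ is a chain map on the rack complex $\Z[X^*]$ with its usual differential. It is natural in $(X,a)$, and sends $x$ to $(a,x)$ \cite[\S3]{IK}. So, with our signs, $\kappa\Lambda_X$ and $(-1)^n\varphi_{\rm IK}$ are natural chain maps on the groups $\Z[X^n]$, and they agree for $n=1$.

We use acyclic models. The functor $\Z[X^n]$ is free, with model the free quandle $F$ on $a,x_1,\dots,x_n$. The group $\As(F)$ is free on the corresponding elements $e_y$, and $F=\bigsqcup_y\langle e_y\rangle\backslash\As(F)$. Stabilizers of distinct points meet trivially, so $C^\Delta_{\geq1}(F)$ is a free resolution of $I_F$. For $m\geq2$, the group $H_m^\Delta(F)$ is therefore the relative homology of the map from a disjoint union of circles to their wedge. This is zero. Hence the two chain maps are homotopic. Rack homology maps onto quandle homology \cite{LN}, so (i) follows.

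(ii) Put $W=\widehat C/C(L)$. It is the mapping cone of the surjection $p:C(T)\to C(B\Gamma)$, whose kernel is $I_X\otimes_\Gamma E$. So $\sigma\mapsto\overline\sigma$ identifies $H_*^{\gr}(\Gamma,X)$ with $H_*(W)$, for any constant coefficients. The exact sequence
\[
0\lra N\lra\widehat C\otimes_\tau\Omega\lra W\otimes_\tau\Omega\lra0
\]
gives $H_{n+1}(W\otimes_\tau\Omega)\cong H_n(N)\cong H^Q_{n+1}(X)$ for $n\geq1$. Lemmas \ref{ss} and \ref{fib} now provide the spectral sequence.

Let $z\in\QQ_n(X)$ be a cycle with $n\geq1$, and write $\Psi_Xz=\partial y$ in $\widehat C\otimes_\tau\Omega$. The edge map sends $z$ to the class of $(1\otimes\mathrm{aug})y$, where $\mathrm{aug}:\Omega\to\Omega/\mm=\Z$. Define $\ell:\widehat C\otimes\Omega\to\overline C$ by $\ell(v\otimes\tau(c))=c$ for vertices $v$. Let it vanish when the first factor has positive degree, or when the word in the $\tau(c)$ has length other than one. By \eqref{cobar} and \eqref{tw},
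\[
\ell\,\partial y=(1\otimes\mathrm{aug})y-\partial\,\ell y\qquad\text{in }\overline C .
\]
So $(1\otimes\mathrm{aug})y$ and $\ell\Psi_Xz$ are homologous in the quotient of $W$ by the collapsed graph. That graph has dimension one, so $H_{n+1}(W)$ injects into the homology of this quotient. It remains to compute $\ell\Psi_X$.

Put $\sigma=h_{x_1}\cdots h_{x_n}(1)$. We have $\Psi_X(x_0,\dots,x_n)=q_{x_0}U_{x_0}^{-1}U_{x_1}(\sigma\otimes1+\xi)$ for some $\xi\in E_{>0}\otimes\mm$. Lowering the dimension of a simplex adds a letter to the word, so $\xi$ does not contribute to $\ell$. Hence
\[
\ell\,\Psi_X(x_0,\dots,x_n)=\overline{(x_1;\sigma)}-\overline{(x_0;\sigma)}=\overline{\Lambda_X(x_0,\dots,x_n)},
\]
which proves (ii).

(iii) As $E\Gamma$ is contractible, $H_*(\Omega)\cong H_*(P)\cong H_*(R)$. In degrees $\leq2$, the complex $R$ is the chain complex of the Cayley complex of the defining presentation of $\As(X)$, with the trivial relations omitted. So $H_1(\Omega Y_X)=0$, and the Hurewicz theorem gives $H_2(\Omega Y_X)\cong H_3(Y_X)$. If $X$ is connected, then $H_i^{\gr}(\Gamma,X)=0$ for $i\leq1$, because $e_a\in\mathrm{Stab}(a)$ generates $H_1^{\gr}(\Gamma)$. Thus $E^2_{i,j}=0$ if $i\leq1$ or $j=1$. In total degree at most four, the only remaining term with $j>0$ is
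\[
E^2_{2,2}=H_2^{\gr}(\Gamma,X)\otimes H_3(Y_X).
\]
The only differential which can affect it, or $E_{5,0}$, is $d^3:E^3_{5,0}\to E^3_{2,2}$. This proves (iii).\qed

\section{Some calculations}\label{s5}

The first two examples use the same construction. Let $S$ be $A_5$ or $SL_2(\mathbb F_5)$, and let $u\in S$ have order two in $A_5$. Let $X$ be the conjugacy class of $z=(u,u,1)$ in $\Gamma=S\times S\times\Z$. It generates $\Gamma$, so $X$ is a finite connected quandle under conjugation. Its type is $2$.

We claim that $\As(X)\cong\Gamma$. The map $\As(X)\to\Gamma$ is a central extension, and an isomorphism on $H_1^{\gr}$. By the five-term exact sequence, it suffices to show that it is onto on $H_2^{\gr}$. For $S=SL_2(\mathbb F_5)$ we have $H_2^{\gr}(\Gamma)=0$. For $S=A_5$, let $\langle u,v\rangle$ be a Sylow $2$-subgroup. Then $H_2^{\gr}(\Gamma)=(\Z/2)^2$ is generated by the tori of the commuting pairs $(z,(v,1,0))$ and $(z,(1,v,0))$. These tori lift, since the stabilizer of $z$ in $\As(X)$ commutes with $e_z$. This proves the claim. So $\X=(G,\rho)$ with $G=S\times S$ and $\rho$ inner.

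\begin{exa}\label{exA5}
Let $S=A_5$. The image of $\Delta$ in $H_2^{\gr}(\Gamma)^{\otimes2}$ consists of symmetric tensors, so it is a proper subgroup. By Corollary \ref{ext}, the group $H_3^Q(\X)$ is finite, and
\[
|H_3^Q(\X)|>|H_3^{\gr}(\As(X))|\geq|H_3^{\gr}(G)_\Z| .
\]
Thus no map makes \eqref{old} an isomorphism over $\Z$, even if its target is replaced by $H_3^{\gr}(\As(X))$.
\end{exa}

\begin{exa}\label{exSL}
Let $S=SL_2(\mathbb F_5)$. In degrees $1$ to $6$, its only nonzero homology is $H_3^{\gr}(S)=\Z/120$. So the groups $H_n^{\gr}(\Gamma)$ for $n=2,\dots,6$ are
\[
0,\qquad(\Z/120)^2,\qquad(\Z/120)^2,\qquad0,\qquad\Z/120 .
\]
Let $b_1,b_2$ generate the third homology of the two factors $S$. Then $b_1\times b_2$ generates $H_6^{\gr}(\Gamma)$, and $\Delta(b_1\times b_2)=b_1\otimes b_2-b_2\otimes b_1$. Theorem \ref{range} with $r=3$ gives
\[
H_3^Q(\X)\cong H_4^Q(\X)\cong(\Z/120)^2,\qquad H_5^Q(\X)\cong(\Z/120)^3,\qquad\Lambda_5=0,\quad\Lambda_6=0 .
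\]
This includes the torsion at the type $t=2$. It also shows that $\Lambda_5$ is not injective and $\Lambda_6$ is not onto, even after inverting $t$. So the ranges in Corollary \ref{ext} are sharp.
\end{exa}

\begin{exa}
Let $\rho\in SL_2(\Z)$ have trace $3$. Then $\det(1-\rho)=-1$, so $X=(\Z^2,\rho)$ is connected. It has infinite type. By the Wang sequence, the reduced homology of $Y_\rho$ is $\Z$ in degrees $2$ and $3$, and zero otherwise. Being simply connected, $Y_\rho$ is homotopy equivalent to $S^2\vee S^3$. By the Bott--Samelson theorem, its loop space homology is the free algebra on generators of degrees $1$ and $2$. Theorem \ref{range} therefore gives $H_n^Q(X)\cong\Z^{f_n}$ for all $n\geq1$, where $f_1=f_2=1$ and $f_n=f_{n-1}+f_{n-2}$.
\end{exa}

\end{document}
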